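# Almost everywhere differentiability of quadratic BSDEs generated by continuous Markov martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the formula $Z=\partial_2u\,\sigma+\partial_3u$ for the control process of a quadratic forward–backward system driven by a continuous martingale $M$, where $Y=u(\cdot,X,M)$. Imkeller, Réveillac and Richter proved it under the assumption that $u$ has jointly continuous spatial derivatives. We prove that the derivatives exist in the classical sense, almost everywhere along the solution, and satisfy the formula, for every Markov martingale whose diffusion matrix $a$ is bounded, Borel and positive definite with $1/\det a\in L^1_{\rm loc}$. No martingale representation property is assumed, and the terminal condition and the generator are only measurable in the martingale variable. In dimension $d\ge2$ no weaker integrability condition on $1/\det a$ suffices. For an arbitrary continuous martingale, we show that the formula holds at almost every point at which $u$ is differentiable.

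## 1. Introduction

An investor with exponential preferences who hedges a claim on a nontradable index is led to a backward stochastic differential equation (BSDE) of quadratic growth. The hedge is read off from the control process, and one would like to compute it as a sensitivity of the price. For Brownian models this is done in [1]. Imkeller, Réveillac and Richter [11] took up the question for a continuous martingale $M$ with $d\langle M\rangle=q^2dC$ and the forward–backward system (FBSDE)

$$X_s=x+\int_t^s\sigma(r,X_r,M_r)\,dM_r+\int_t^s b(r,X_r,M_r)\,dC_r,\tag{1.1}$$

$$Y_s=F(X_T,M_T)+\int_s^Tf(r,X_r,M_r,Y_r,Z_rq_r)\,dC_r-\int_s^TZ_r\,dM_r-\int_s^TdL_r+\frac\kappa2\int_s^Td\langle L\rangle_r,\tag{1.2}$$

where $L$ is a martingale orthogonal to $M$. Their main result, [11, Theorem 5.1], concerns solutions of the form $Y=u(\cdot,X,M)$ with $M$ Markov. If $u$ is bounded and its derivatives $\partial_2u$ in $x$ and $\partial_3u$ in $m$ exist everywhere and are jointly continuous, then

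$$Z_s=\partial_2u(s,X_s,M_s)\,\sigma(s,X_s,M_s)+\partial_3u(s,X_s,M_s).\tag{1.3}$$

Since $u$ is an unknown of the problem, the issue is whether these derivatives exist. In [11, Proposition 4.7 and Corollary 5.3] they are derived from a martingale representation hypothesis (MRP), which the authors expect to be superfluous. Réveillac [20] later argued that it can be dropped. Both arguments differentiate $m+M_s-M_t$ with respect to $m$. This process describes $M$ conditioned on $M_t=m$ when $M$ has independent increments, but not in general. We shall see that for general Markov martingales $u$ can be discontinuous, even under (MRP) and with smooth data. Theorem 5.1 of [11], which assumes the regularity, is not affected.

Our results are the following.

* Let $M$ be Markov with $d\langle M\rangle_s=a(s,M_s)ds$, where $a$ is bounded, Borel and positive definite, and $1/\det a\in L^1_{\rm loc}$. If the data are smooth in $(x,y,z)$, then $u(s,\cdot,\cdot)$ is differentiable at $(X_s,M_s)$ almost everywhere, and (1.3) holds. If they are only Hölder continuous in $x$, of order $\alpha>1/2$, the right side of (1.3) still exists as a directional derivative and equals $Z$ (Theorem 5.1).
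* Both thresholds are optimal. For $d\geq2$ and any $\Phi(y)=o(y)$, the condition $\Phi(1/\det a)\in L^1_{\rm loc}$ does not even give continuity of $u$ (Theorem 6.1). The exponent $\alpha=1/2$ also fails (Example 6.3).
* For any continuous $M$, (1.3) holds at almost every point where $u(s,\cdot,\cdot)$ is differentiable (Theorem 5.2). This contains [11, Theorem 5.1]. Wherever $M$ is nondegenerate, the formula holds in measure, with no Markov or integrability assumption (Theorem 5.3).

The $C^{0,1}$ chain rules of [10, 4] also assume a continuous gradient. Lowther [16] treats one-dimensional semimartingales and Lipschitz functions with a finite variation condition in time. In [3, 5, 9, 19] the integrand is a generalized gradient, and the underlying process is symmetric, or solves a Brownian equation with continuous diffusion coefficient. Almost everywhere differentiability is classical for uniformly parabolic equations with measurable coefficients [21]. Here the pair $(X,M)$ is always degenerate, and $a$ is not uniformly elliptic.

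We first prove a first order expansion of $u$ in measure. This step adapts the use of positivity and weak $L^1$ estimates by De Philippis and Rindler [7]. We then make the expansion uniform by iterating a growth estimate in the manner of Krylov and Safonov [15]. Traps of a different kind from ours are used in [2] to show that an ellipticity moment condition in homogenization is sharp.

Section 2 contains the hypotheses. The Markov property is proved in Section 3 and the expansions in Section 4. Section 5 gives the representation formula and Section 6 the counterexamples. Two auxiliary estimates are proved in the Appendix.

## 2. Preliminaries

### Notation

The filtration $(\mathcal F_t)_{t\le T}$ satisfies the usual conditions, and all its martingales are continuous. The martingale $M$ takes values in $\mathbb R^d$, starts at $0$, and has bracket $\int q^2dC$. Here $C$ is continuous, adapted and increasing, and $q$ is predictable with values in the nonzero symmetric nonnegative matrices. As in [11], $C_T$ and $\langle M\rangle_T$ are bounded.

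The process $X$ takes values in $\mathbb R^n$, and $\kappa\in\mathbb R$. The row vector $Z$ is determined only through $Zq$. We write $\nu=dC\otimes d\mathbb P$ and $\sigma_s=\sigma(s,X_s,M_s)$, and $\mu_t$ denotes the law of $M_t$. Constants $c$ may change from line to line.

### FBSDEs driven by continuous martingales

We use the following hypotheses on the data.

**(H0)** The functions $\sigma$ and $b$ are continuous, and Lipschitz in $(x,m)$ uniformly in $s$.

**(H1)** The functions $F$ and $f$ are deterministic and Borel, $|F|\le K$, $|f|\le K(1+|y|+|z|^2)$, and
$$|f(s,x,m,y,z)-f(s,x,m,y',z')|\le K(1+|z|+|z'|)(|y-y'|+|z-z'|).$$

**(H2)** For some $\alpha\in(1/2,1]$, the functions $F$ and $f/(1+|y|+|z|^2)$ are $\alpha$-Hölder in $x$, uniformly in the other variables. If $\alpha<1$, then $\sigma$ is $\frac12$-Hölder in $s$, locally uniformly in $(x,m)$.

**(D)** We have $\alpha=1$, and $\sigma,b,F$ have derivatives in $x$ that are uniformly Lipschitz in $x$. The function $f$ is differentiable in $(x,y,z)$, and its first order Taylor remainder between $(x,y,z)$ and $(x',y',z')$ is bounded by
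$$K(1+|z|^2+|z'|^2)(|x-x'|^2+|y-y'|^2)+K|z-z'|^2.$$

These conditions impose no regularity on $F$ or $f$ in $m$. The hypotheses on the martingale are:

**(M)** $M$ is Markov with respect to $(\mathcal F_t)$, $C_s=s$, and $q_s^2=a(s,M_s)$, where $a$ is bounded, Borel and everywhere positive definite.

**(I)** $1/\det a\in L^1_{\rm loc}([0,T]\times\mathbb R^d)$.

Under (H0) and (H1), equation (1.2) has a solution with $Y$ bounded. For every such solution, $\|Y\|_\infty$ and the BMO norms of $Z\cdot M$ and $L$ are bounded by a constant independent of the forward process [18, Theorem 2.5 and Lemma 3.1]. These statements are unaffected by replacing the clock $\arctan\operatorname{tr}\langle M\rangle$ of [11, 18] by our equivalent clock $C$. Uniqueness follows from Lemma A.1. We denote the solution by $(X^{t,x},Y^{t,x},Z^{t,x},L^{t,x})$.

We also use Krylov's estimate [14, Section 2.2], in rescaled form. Assume (M), and suppose that $M$ stays in a fixed ball of radius $r$ between $s$ and a stopping time $\tau$. Then for Borel $g\ge0$,
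$$\mathbb E\Big[\int_s^\tau\big((\det a)^{1/(d+1)}g\big)(v,M_v)\,dv\,\Big|\,\mathcal F_s\Big]\le c_d\,r^{d/(d+1)}\|g\|_{L^{d+1}}.$$
In particular, for Borel sets $E$,

$$\mathbb E\Big[\int_s^\tau 1_E(v,M_v)\,dv\,\Big|\,\mathcal F_s\Big]\le c_d\Big(r^d\int_E\frac{dv\,dm}{\det a}\Big)^{1/(d+1)}.\tag{2.1}$$

Thus $(v,M_v)$ spends no time in Lebesgue null sets.

## 3. The Markov property of FBSDEs

**Proposition 3.1.** *Assume (H0)–(H2) and (M). There is a bounded Borel function $u$ such that, for all $t\le s$ and all $x$,*

$$Y_s^{t,x}=u(s,X^{t,x}_s,M_s)\quad\text{a.s.},\tag{3.1}$$

*and, for all $s,x,x',m$,*

$$|u(s,x,m)-u(s,x',m)|\le c|x-x'|^\alpha.\tag{3.2}$$

*Under (D), every function $u(s,\cdot,m)$ is continuously differentiable.*

*Proof.* Fix $t$, and let $\mathcal G_s$ be the completion of $\sigma(M_r:t\le r\le s)$. By the Markov property, $\mathbb E[\xi|\mathcal F_s]=\mathbb E[\xi|\mathcal G_s]$ for integrable $\mathcal G_T$-measurable $\xi$. Hence $\mathcal G_s=\mathcal G_T\cap\mathcal F_s$ is right continuous, and every $(\mathcal G_s)$-martingale is an $(\mathcal F_s)$-martingale, and so is continuous. We may therefore solve the system in $(\mathcal G_s)$, and that solution is also a solution in $(\mathcal F_s)$. By uniqueness, $Y^{t,x}_t$ is a function of $M_t$.

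Lemma A.1 gives

$$|Y_s^{t,x}-Y_s^{s,x'}|\le c|X_s^{t,x}-x'|^\alpha.\tag{3.3}$$

With $x'=x$, this shows that $t\mapsto Y^{t,x}_t$ is right continuous in probability. So $t\mapsto\mathbb E[Y_t^{t,x};M_t\in dm]$ is a Borel kernel, and it has a density $u(t,x,m)$ with respect to $\mu_t$ that is jointly Borel in $(t,m)$. We choose such a density for each rational $x$.

Consider the Borel set of $(t,m)$ at which the bound on $Y$, or one of the inequalities of Lemma A.1, fails for $u(t,\cdot,m)$ at some rational arguments. Its $t$-sections are $\mu_t$-null. Set $u=0$ there, and extend $u$ to all $x$ by continuity. Then (3.2) holds, and (3.1) follows from (3.3) with $x'$ rational. Under (D), the second differences of $u(t,\cdot,m)$ are bounded by $c|h|^2$, so this function has a Lipschitz gradient. ∎

## 4. Differentiability of FBSDEs

### 4.1. An expansion in measure

In this subsection $M$ need not be Markov, and $(X,Y,Z,L)$ is any solution of (1.1)–(1.2). We assume (H0) and:

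**(R)** The function $u$ is Borel, $Y_s=u(s,X_s,M_s)$ a.s. for each $s$, and (3.2) holds with $\alpha$ and $\sigma$ as in (H2).

Let $a_s$ and $l_s$ be predictable densities of the absolutely continuous parts of $\langle M\rangle$ and $\langle L\rangle$. Put $\mathcal N=\{(s,\omega):\det a_s>0\}$.

For a point $p=(t,x,m)$ with $t<T$ and a row vector $z$, set
$$\Delta_r(\theta,h)=\frac{u(t+r^2\theta,\;x+r\sigma(p)h,\;m+rh)-u(p)}r-zh.$$
We call $p$ *regular with slope $z$* if $\Delta_r\to0$ locally in Lebesgue measure on $(0,1)\times\mathbb R^d$ as $r\downarrow0$. By scaling it suffices to test $r=2^{-k}$, so this is a Borel condition on $(p,z)$.

**Proposition 4.1.** *For $dt\otimes d\mathbb P$-a.e. $(t,\omega)\in\mathcal N$, the point $(t,X_t,M_t)$ is regular with slope $Z_t$.*

*Proof.* By Lebesgue's differentiation theorem and Fubini's theorem, almost every $t$ has the following properties almost surely. On $[t,t+r^2]$, as $r\downarrow 0$:

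* the variations of $\langle M\rangle_s-sa_t$ and $\langle L\rangle_s-sl_t$, and the bracket of $\int_t^\cdot(Z_s-Z_t)dM_s$, are $o(r^2)$;
* the variations of $C$ and of the finite variation part of $Y$ are $O(r^2)$.

Fix such a $t$. We work under a regular conditional law, given $\mathcal F_t$, of the continuous processes involved, on the event $\det a_t>0$. Then $p=(t,X_t,M_t)$, $z=Z_t$, $a_t$ and $l_t$ are constants. Write $M^r_\theta=(M_{t+r^2\theta}-M_t)/r$, and define $Y^r$ and $L^r$ in the same way. The properties above give

$$\sup_{\theta\le1}|Y^r_\theta-zM^r_\theta-L^r_\theta|\to0\quad\text{in probability}.\tag{4.1}$$

Put
$$e_r=\sup_{t\le s\le t+r^2}\big(|X_s-X_t-\sigma_t(M_s-M_t)|+r|\sigma_s-\sigma_t|\big).$$
Continuity of $\sigma$ gives $e_r=o(r)$ in probability. If $\alpha<1$, then $\sup_s|\sigma_s-\sigma_t|=O(r)$ in probability, and hence $e_r=O(r^2)$ in probability. In both cases,

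$$e_r^\alpha/r\to0\quad\text{in probability}.\tag{4.2}$$

Let $\vartheta$ be an independent uniform variable on $(0,1)$. By (R), (4.1) and (4.2),

$$\Delta_r(\vartheta,M^r_\vartheta)-L^r_\vartheta\to0\quad\text{in probability}.\tag{4.3}$$

Suppose that $l_t>0$. By Lemma A.2, $(\vartheta,M^r_\vartheta,L^r_\vartheta)$ converges in total variation to $(\vartheta,G,G')$. Given $\vartheta$, the variables $G$ and $G'$ are independent centred Gaussians with covariances $\vartheta a_t$ and $\vartheta l_t$. Since $\Delta_r$ is deterministic,
$$\mathbb P(|\Delta_r(\vartheta,G)-G'|\le1)\le\mathbb P(|G'|\le1)<1.$$
This contradicts (4.3).

Hence $l_t=0$, and $L^r\to0$ uniformly in probability. Lemma A.2, applied now to $M^r$, turns (4.3) into $\Delta_r(\vartheta,G)\to0$ in probability. The pair $(\vartheta,G)$ has a positive density, so $p$ is regular with slope $z$. ∎

### 4.2. A uniform expansion

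Now assume (H0)–(H2), (M) and (I), and let $u$ be given by Proposition 3.1. For $p=(t,x_0,m_0)$ put
$$Q_r=[t,t+r^2)\times B_r(m_0),\qquad \eta(x,m)=x-x_0-\sigma(p)(m-m_0),$$
$$\varsigma(r)=r+\sup\{|\sigma(s,x,m)-\sigma(p)|:(s,m)\in Q_r,\ |\eta(x,m)|<r\}.$$
By (H0) and (H2), $\varsigma(r)\to0$ and $(r\varsigma(r))^\alpha=o(r)$.

We call $p$ *good* if it is regular and $(t,m_0)$ is a Lebesgue point of $1/\det a$ for the cylinders $Q_r$. Under (D) we also require $(t,m_0)$ to be a point of approximate continuity, for these cylinders, of the Borel map
$$(s,m)\mapsto\partial_2u(s,\cdot,m)\in C(\mathbb R^n;\mathbb R^{1\times n}),$$
where the target has the topology of locally uniform convergence. By the theorems of Lebesgue and Lusin, the requirements on $(t,m_0)$ hold almost everywhere.

Let $p$ be good with slope $z$. We treat two cases at once:

1. $\rho(r)=r\varsigma(r)$ and $\pi=0$;
2. under (D), $\rho(r)=r$ and $\pi=\partial_2u(p)$.

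In each case define
$$A(x,m)=z(m-m_0)+\pi\eta(x,m),\qquad \mathcal B_r=\{(s,x,m):(s,m)\in Q_r,\ |\eta(x,m)|<\rho(r)\}.$$
For small $r$,

$$r^2\le\rho(r)\le r,\qquad \rho(r/2)\le\rho(r)/2,\qquad |\sigma-\sigma(p)|\le\rho(r)/r\ \text{ on }\mathcal B_r.\tag{4.4}$$

**Proposition 4.2.** *There is a function $S(r)=o(r)$ such that, for each small $r$ and $\mu_t$-a.e. $m$,*

$$|u(t,x,m)-u(p)-A(x,m)|\le S(r)\quad\text{for all $x$ with }(t,x,m)\in\mathcal B_r.\tag{4.5}$$

*Proof.* *Step 1: submartingales.* Let $\gamma=2K+|\kappa|$, and put
$$\varphi_\pm(y)=\gamma^{-1}\big(e^{\pm\gamma(y-u(p))}-1\big),\qquad w_\pm=\varphi_\pm(u)\mp A.$$
Then $\pm(u-u(p)-A)\le w_\pm$. Fix a sign and write $w=w_\pm$.

For a solution started at $(s,x)$, the continuous process $W_v=\varphi_\pm(Y_v)\mp A(X_v,M_v)$ equals $w(v,X_v,M_v)$ a.s. for each $v$. In Itô's formula for $\varphi_\pm(Y)$, the second order term dominates the terms $K|Zq|^2dv$ and $\frac{|\kappa|}2d\langle L\rangle$. Moreover, $A(X,M)$ has drift $\pi b$. So $W_v+cv$ is a bounded submartingale until $(v,X_v,M_v)$ leaves $\mathcal B_r$. The constant $c$ does not depend on $(s,x)$ or on small $r$.

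Let $S_\pm(r)$ be the least nonnegative number such that, for each $s$, almost surely,
$$w(s,x,M_s)\le S_\pm(r)\quad\text{for all $x$ with }(s,x,M_s)\in\mathcal B_r.$$
It is finite and increasing in $r$. It suffices to prove that $S_\pm(r)=o(r)$.

*Step 2: the exceptional set.* Fix $\varepsilon>0$. Let $E_r$ be the set of $(s,m)\in Q_r$ such that $|u-u(p)-A|>\varepsilon r$ at some point $(s,x,m)\in\mathcal B_r$. It is Borel, because $u$ is continuous in $x$.

We have $|E_r|=o(r^{d+2})$. Indeed, regularity of $p$ controls the points with $\eta=0$. In case 1, moving $x$ by at most $\rho(r)$ changes $u$ by $o(r)$, by (3.2). In case 2, approximate continuity shows that this change is $\pi\eta$ up to an error $\varepsilon r/2$, for all $(s,m)\in Q_r$ outside a set of measure $o(r^{d+2})$.

Since $(t,m_0)$ is a Lebesgue point of $1/\det a$, it follows that

$$\int_{E_r}\frac{ds\,dm}{\det a}=o(r^{d+2}).\tag{4.6}$$

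At points of $\mathcal B_r$ with $(s,m)\notin E_r$ we have $u-u(p)=O(r)$. For small $r$, therefore, $w\le2\varepsilon r$ at these points.

*Step 3: iteration.* Fix $(s,x)$ and work on the event $(s,x,M_s)\in\mathcal B_{r/2}$. Let $\tau$ be the first time $v\ge s$ at which $W_v\le2\varepsilon r$ or $(v,X_v,M_v)\notin\mathcal B_r$. For a.e. $v\in[s,\tau)$ we have $(v,M_v)\in E_r$. By (2.1) and (4.6),
$$\mathbb E[\tau-s\,|\,\mathcal F_s]\le\delta(r)r^2,$$
where $\delta(r)\to0$ is deterministic and independent of $(s,x)$.

Let $H$ be the event $(\tau,X_\tau,M_\tau)\notin\mathcal B_r$, and write $\eta_v=\eta(X_v,M_v)$. On $H$, one of the inequalities
$$\tau-s\ge3r^2/4,\qquad |M_\tau-M_s|\ge r/2,\qquad |\eta_\tau-\eta_s|\ge\rho(r)/2$$
holds. Now $d\eta_v=(\sigma_v-\sigma(p))dM_v+b\,dv$, so (4.4) and the boundedness of $a$ give
$$\mathbb E\Big[\frac{|M_\tau-M_s|^2}{r^2}+\frac{|\eta_\tau-\eta_s|^2}{\rho(r)^2}\,\Big|\,\mathcal F_s\Big]\le\frac c{r^2}\,\mathbb E[\tau-s\,|\,\mathcal F_s].$$
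Hence $\mathbb P(H|\mathcal F_s)\le c\delta(r)$.

At rational times in $[s,\tau)$ we have $W\le S_\pm(r)$. By continuity, $W_\tau\le2\varepsilon r+S_\pm(r)1_H$. Optional stopping yields
$$w(s,x,M_s)\le2\varepsilon r+cr^2+c\delta(r)S_\pm(r).$$
We apply this to rational $x$ and use continuity in $x$. For all small $r$ we obtain
$$S_\pm(r/2)\le3\varepsilon r+\tfrac14S_\pm(r).$$
Iteration gives $\limsup_{r\downarrow0}S_\pm(r)/r\le12\varepsilon$. As $\varepsilon$ is arbitrary, the proof is complete. ∎

## 5. Representation formula

We come to the main result.

**Theorem 5.1.** *Assume (H0)–(H2), (M) and (I). There is a bounded Borel function $u$, continuous in $x$ and satisfying (3.1), with the following property. For every initial condition and $\nu$-a.e. $(s,\omega)$,*

$$u(s,X_s+\sigma_sh,M_s+h)=Y_s+Z_sh+o(|h|)\qquad\text{as $h\to0$ in }\mathbb R^d.\tag{5.1}$$

*If (D) holds, then $\nu$-a.e. the function $u(s,\cdot,\cdot)$ is Fréchet differentiable at $(X_s,M_s)$, and*
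$$Z_s=\partial_2u(s,X_s,M_s)\,\sigma(s,X_s,M_s)+\partial_3u(s,X_s,M_s).$$

Continuity in $x$ and (3.1) determine $u(s,\cdot,m)$ for $\mu_s$-a.e. $m$. The only choice made below concerns the remaining values of $m$.

*Proof.* Start from the function $u$ of Proposition 3.1. The functions $u(t,\cdot,m)$ lie in a compact subset $\mathcal K$ of $C(\mathbb R^n)$. Let $\mathcal S_t\subset\mathbb R^d\times\mathcal K$ be the support of the law of $(M_t,u(t,\cdot,M_t))$. Its projection to $\mathbb R^d$ is $\operatorname{supp}\mu_t$. Testing against a countable base of open sets shows that $\{(t,m,g):(m,g)\in\mathcal S_t\}$ is Borel.

To each $(t,m)$ assign a point $(m',g)\in\mathcal S_t$ that minimizes $|m'-m|$. We take $(m,u(t,\cdot,m))$ itself whenever it belongs to $\mathcal S_t$. The sets of minimizers are nonempty and compact, so the assignment can be made Borel [13, Theorem 18.18]. Define
$$\bar u(t,x,m)=g(x'),\qquad x'=x+\sigma(t,x,m)(m'-m).$$
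For each $t$ we have $\bar u(t,\cdot,M_t)=u(t,\cdot,M_t)$ a.s. Thus $\bar u$ satisfies (3.1), and it is bounded, Borel and continuous in $x$.

Fix an initial condition. By Proposition 4.1 and (2.1), for $\nu$-a.e. $(t,\omega)$ the point $p=(t,X_t,M_t)$ is good with slope $Z_t$, and $M_t$ is a Lebesgue density point of $\operatorname{supp}\mu_t$. Fix such a $p$. The time $t$ section of $\mathcal B_r$ is open, so (4.5) extends to the support:
$$|g(x')-u(p)-A(x',m')|\le S(r)\quad\text{whenever }(m',g)\in\mathcal S_t\text{ and }(t,x',m')\in\mathcal B_r.$$

Let $(t,x,m)\in\mathcal B_r$, with $(m',g)$ and $x'$ as in the definition of $\bar u$. The density property gives $|m'-m|=o(r)$, uniformly in $m$. By (4.4),
$$|\eta(x',m')-\eta(x,m)|=|(\sigma(t,x,m)-\sigma(p))(m'-m)|=o(\rho(r)).$$
So, for small $r$, we have $(t,x',m')\in\mathcal B_{2r}$ and $A(x',m')-A(x,m)=o(r)$. Consequently
$$\sup_{(x,m):\,(t,x,m)\in\mathcal B_r}|\bar u(t,x,m)-u(p)-A(x,m)|=o(r).$$

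In case 1, taking $\eta=0$ gives (5.1) for $\bar u$. In case 2, the estimate says that $\bar u(t,\cdot,\cdot)$ is differentiable at $(X_t,M_t)$, with $\partial_2\bar u=\pi$ and $\partial_3\bar u=Z_t-\pi\sigma(p)$. Thus $\bar u$ is the required function. ∎

The next two results use neither (M) nor (I), and put no condition on $F$ or $f$.

**Theorem 5.2.** *Let $(X,Y,Z,L)$ solve (1.1)–(1.2). Suppose that $Y$ is indistinguishable from $u(\cdot,X,M)$ for a Borel function $u$. Let $\mathcal D$ be the set of $(s,\omega)$ such that $u(s,\cdot,\cdot)$ is differentiable at $(X_s,M_s)$. Then $d\langle L\rangle\otimes d\mathbb P$ does not charge $\mathcal D$, and*
$$Z_sq_s=\big(\partial_2u(s,X_s,M_s)\,\sigma_s+\partial_3u(s,X_s,M_s)\big)q_s\qquad\nu\text{-a.e. on }\mathcal D.$$

**Theorem 5.3.** *Assume (H0) and (R). As $r\downarrow0$,*
$$\frac{u(s,X_s+r\sigma_sh,M_s+rh)-Y_s}{r}\longrightarrow Z_sh$$
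*in measure on $\mathcal N\times B_1(0)$, with respect to $ds\otimes d\mathbb P\otimes dh$.*

Under (H0)–(H2) and (M), Theorem 5.3 applies to the function of Proposition 3.1, and $\mathcal N$ has full measure.

In Theorem 5.2 nothing is known about $u$ as a function of time. We therefore compare two copies of the solution at the same time.

**Lemma 5.4.** *Let $\xi$ and $U=v(\cdot,\xi)$ be continuous semimartingales in $\mathbb R^N$ and $\mathbb R$, with $v$ Borel. Let $\Gamma$ be a Borel set and $\rho>0$. Suppose that $|v(s,x')-v(s,x)|\le|x'-x|$ whenever $(s,x)\in\Gamma$ and $|x'-x|<\rho$. Then*
$$1_\Gamma(s,\xi_s)\,d\langle U\rangle_s\le4\,d\operatorname{tr}\langle\xi\rangle_s.$$

*Proof.* Let $\zeta=(U,\xi)$ and $J=\langle U\rangle-4\operatorname{tr}\langle\xi\rangle$. Let $V$ be the sum of $\operatorname{tr}\langle\zeta\rangle$ and the variation of the finite variation part of $\zeta$. By localization we stop all these processes at a time $\tau$ such that $\zeta-\zeta_0$ and $V$ are bounded.

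Take a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. For $\delta>0$ put
$$\psi_\delta(y,e)=y^2\chi\Big(\frac{|e|^2+\delta^2}{y^2}\Big)-y^2+4|e|^2,$$
where the first term is $0$ at $y=0$. This function is smooth and at least $-4\delta^2$. It equals $4|e|^2-y^2$ near the cone $\{|y|\le|e|\}$. By homogeneity in $(y,e,\delta)$, its Hessian is bounded uniformly in $\delta$. Hence $|\nabla\psi_\delta(y,e)|\le c|(y,e)|$.

Fix $s<t$. Using regular conditional laws, take a copy $(\zeta',V',\tau')$ that is conditionally independent of the original given $\mathcal F_s$. After time $s$, the martingale parts of $\zeta$ and $\zeta'$ are orthogonal. Apply Itô's formula to $\psi_\delta(\zeta-\zeta')$, use the symmetry between the copies, and let $\delta\downarrow0$. This gives
$$\mathbb E[J_t-J_s|\mathcal F_s]\le c\,\mathbb E\Big[\int_s^t\big(1_{\{|U_r-U'_r|>|\xi_r-\xi'_r|\}}+|\zeta_r-\zeta'_r|\big)dV_r\,\Big|\,\mathcal F_s\Big].$$
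For $s<r\le\tau\wedge t$, the indicator is at most
$$1_{\Gamma^c}(r,\xi_r)+\rho^{-1}|\zeta_r-\zeta'_r|+1_{\{s<\tau'\le t\}}.$$
Let $O$ be the oscillation of $\zeta$ on $[s,t]$. We obtain
$$\mathbb E[J_t-J_s|\mathcal F_s]\le c\,\mathbb E\Big[\int_s^t1_{\Gamma^c}(r,\xi_r)dV_r\,\Big|\,\mathcal F_s\Big]+cR_{s,t},$$
where
$$R_{s,t}=\mathbb E[O(V_t-V_s)|\mathcal F_s]+\mathbb E[O+1_{\{s<\tau\le t\}}|\mathcal F_s]\;\mathbb E[V_t-V_s|\mathcal F_s].$$

Let $\omega_h$ be the modulus of continuity of $(\zeta,V)$, and put $\omega_h^*=\sup_{r\le T}\mathbb E[\omega_h|\mathcal F_r]$. By Doob's inequality, $\omega_h^*\to0$ in $L^2$ as $h\to0$. For a partition $(t_i)$ of mesh $h$,
$$\mathbb E\sum_iR_{t_i,t_{i+1}}\le\mathbb E[\omega_h^*(2V_T+1)]\to0.$$
It follows that $c\int1_{\Gamma^c}dV-J$ is a submartingale. It is continuous and of finite variation, so it is increasing. Thus $1_\Gamma\,dJ\le0$. ∎

*Proof of Theorem 5.2.* Put $\xi=(X,M)$ and $\Sigma_s=\binom{\sigma_s}{I}$. For a rational row vector $\pi$ and rationals $\varepsilon,\rho>0$, let $\Gamma$ be the set of $(s,y)\in[0,T]\times\mathbb R^{n+d}$ such that
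$$|u(s,y')-u(s,y)-\pi(y'-y)|\le\varepsilon|y'-y|\quad\text{whenever }|y'-y|<\rho.$$
This set is coanalytic, hence universally measurable. We may therefore replace it by a Borel subset that has the same measure under the image of $d(C+\langle L\rangle)\otimes d\mathbb P$.

Apply Lemma 5.4 to $U=(Y-\pi\xi)/\varepsilon$. On $\{(s,\xi_s)\in\Gamma\}$ we get
$$|(Z-\pi\Sigma)q|^2dC+d\langle L\rangle\le4\varepsilon^2|\Sigma q|^2dC.$$
For each $\varepsilon$, every point of differentiability lies in one of these countably many sets with $|\pi-\nabla u|<\varepsilon$. Letting $\varepsilon\downarrow0$ proves both assertions. ∎

*Proof of Theorem 5.3.* Let $D_r(s,h)$ be the difference between the quotient and $Z_sh$. We use the notation of the proof of Proposition 4.1. For $s=t+r^2\theta$ and $|h|\le1$,
$$|D_r(s,h)|\le|\Delta_r(\theta,M^r_\theta+h)|+|Y^r_\theta-Z_tM^r_\theta|+c\,e_r^\alpha/r+|Z_s-Z_t|.$$

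Each term on the right tends to $0$ in measure, for $(t,\omega,\theta,h)\in\mathcal N\times(0,1)\times B_1(0)$. For the first term, integrate in $h$ and use Proposition 4.1 and the tightness of $M^r$. For the second, use (4.1) and $L^r\to0$. The third is (4.2), and the fourth follows from continuity of translations in measure.

For the same reason, $1_{\mathcal N}(t+r^2\theta)-1_{\mathcal N}(t)\to0$ in measure. The change of variable $s=t+r^2\theta$ now gives $\mathbb E\iint1_{\mathcal N}(s)\,(1\wedge|D_r(s,h)|)\,ds\,dh\to0$. ∎

## 6. Optimality of the hypotheses

In this section $T=1$, $f=0$ and $\kappa=0$. In Theorem 6.1 and Example 6.4 there is no forward process.

**Theorem 6.1.** *Let $d\ge2$, and let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\Phi(y)=o(y)$ as $y\to\infty$. In the filtration of a $d$-dimensional Brownian motion $W$ there is a strong Markov martingale $M$ with the following properties.*

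1. *It satisfies (M), with $a\le I$ and $\Phi(1/\det a)\in L^1_{\rm loc}$, and it has the martingale representation property.*
2. *Let $F(m)=\cos m_1$ and $t\in[1/4,1/2]$. Every Borel function $u(t,\cdot)$ with $\mathbb E[F(M_1)|\mathcal F_t]=u(t,M_t)$ is discontinuous at $M_t$ with probability at least $1/2$.*

The building block is a small, slowly expanding sphere from which the process can hardly escape.

**Lemma 6.2.** *For $w,\delta\in(0,1)$ there is a smooth, uniformly positive definite matrix function $a\le I$ on $[0,1]\times\mathbb R^d$, equal to $I$ for $|m|\ge2w$, such that*
$$\int_{\{a\ne I\}}\Phi(1/\det a)\,ds\,dm\le\delta.$$
*Moreover, the solution of $dM=\sqrt a\,dW$, started at any time from any point of $B_w(0)$, stays in $B_{3w}(0)$ until time $1$ with probability at least $1-\delta$.*

*Proof.* Choose $D$ so large that $6w^2\delta(e^{D/36}-1)e^{-9d/(2w^2)}\ge1$. Let $\varepsilon>0$ satisfy $(D+1)\varepsilon\le w^2/4$, and put $\lambda_0=w^2/(4d)$.

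Take smooth functions $\lambda_1:\mathbb R\to[\varepsilon,1]$ and $\lambda_2:\mathbb R\to[\lambda_0,1]$. We require them to equal $\varepsilon$ and $\lambda_0$, respectively, on $[0,D\varepsilon]$, and to equal $1$ outside $(-\varepsilon,(D+1)\varepsilon)$. With $P_m$ the orthogonal projection onto $\mathbb Rm$, set
$$y=|m|^2-w^2(1+s),\qquad a(s,m)=\lambda_1(y)P_m+\lambda_2(y)(I-P_m).$$
The set $\{a\ne I\}$ has measure at most $c\varepsilon$, with $c$ independent of $\varepsilon$. So the integral in the statement is at most $c\varepsilon\,\Phi(\lambda_0^{1-d}/\varepsilon)$. This is at most $\delta$ for small $\varepsilon$.

Define a nondecreasing $C^1$, piecewise $C^2$ function $\psi$ by
$$\psi=0\ \text{ on }(-\infty,0],\qquad \psi'=\delta(e^{y/(36\varepsilon)}-1)\ \text{ on }[0,D\varepsilon],\qquad \psi''=-\frac{d}{2w^2\lambda_1}\psi'\ \text{ on }(D\varepsilon,\infty).$$
The drift of $\psi(y(s,M_s))$ is
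$$2|m|^2\lambda_1\psi''+\big(\lambda_1+(d-1)\lambda_2-w^2\big)\psi'.$$
Suppose that $|m|\le3w$. For $y<0$ the drift is zero. For $0<y<D\varepsilon$ it is at most
$$18w^2\varepsilon\psi''-\tfrac12w^2\psi'=\tfrac12w^2\delta.$$
For $y>D\varepsilon$ it is nonpositive, because $|m|\ge w$.

On the sphere $|m|=3w$ we have $7w^2\le y\le8w^2$. Since $\int_{D\varepsilon}^{8w^2}dy/\lambda_1\le9$, the choice of $D$ gives $\psi(y)\ge1$ there. At the starting point, $\psi(y)=0$. Optional stopping bounds the exit probability by $\delta$. ∎

*Proof of Theorem 6.1.* Fix a small $\varepsilon_0\in(0,1)$ and an enumeration of $\mathbb Q^d\setminus\{0\}$. Start with $a^0=I$, $M^0=W$ and $p_0=1$.

At step $k$, let $c_k$ be the first point of the enumeration that lies outside the closed balls $\mathbb B_1,\dots,\mathbb B_{k-1}$ already chosen. Near $c_k$ the process $M^{k-1}$ is a Brownian motion, so it does not hit $c_k$. We can therefore choose $w_k\le2^{-k}$ such that $\mathbb B_k=\bar B_{3w_k}(c_k)$ is disjoint from the earlier balls and
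$$\mathbb P(M^{k-1}\text{ hits }\mathbb B_k)\le2^{-k}\varepsilon_0\min_{j<k}p_j.$$
Obtain $a^k$ from $a^{k-1}$ by inserting in $\mathbb B_k$ the matrix of Lemma 6.2, centred at $c_k$, with $w=w_k$ and $\delta=2^{-k}$. Let $M^k$ be the strong solution of $dM^k=\sqrt{a^k}\,dW$ started at $0$. Since $a^k$ is smooth and uniformly elliptic,
$$p_k:=\inf_{1/4\le t\le1/2}\mathbb P\big(M^k_t\in B_{w_k}(c_k)\big)>0.$$

By pathwise uniqueness, $M^k=M^{k-1}$ unless $M^{k-1}$ hits $\mathbb B_k$. By the Borel–Cantelli lemma, the paths $M^k$ eventually equal a path $M$ that meets only finitely many balls. Moreover,

$$\mathbb P(M\ne M^k)\le2^{-k}\varepsilon_0p_k.\tag{6.1}$$

Thus $dM=\sqrt{a(s,M_s)}\,dW$, where $a=\lim a^k$ is positive definite and $\Phi(1/\det a)\in L^1_{\rm loc}$. Since $a$ is invertible, $M$ has the representation property.

For a stopping time $\tau$, the conditional expectation given $\mathcal F_\tau$ of a bounded functional of the future of $M^k$ has the form $h_k(\tau,M^k_\tau)$. By (6.1), the corresponding conditional expectation for $M$ is the $L^1$ limit of $h_k(\tau,M_\tau)$. So $M$ is strong Markov. This proves the first assertion.

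Fix $t\in[1/4,1/2]$, and let $A_k=\{M_t\in B_{w_k}(c_k)\}$. By Lemma 6.2 and (6.1), $\mathbb P(A_k)>0$ and $\mathbb P(M_1\notin\mathbb B_k|A_k)\le2^{2-k}$. Hence
$$\mathbb E\big[|u(t,M_t)-F(c_k)|\,\big|\,A_k\big]\le3w_k+2^{3-k}.$$
So there are points $m^k\in\mathbb B_k$ with $u(t,m^k)-F(m^k)\to0$.

The union of the balls is dense, and their radii tend to $0$. Every point $m$ outside this union is therefore a limit point of $(m^k)$. If $u(t,\cdot)$ is continuous at such a point, then $u(t,m)=F(m)$.

On the other hand, with probability at least $1-\varepsilon_0$, the path $M$ equals $W$ and avoids all the balls. In particular,
$$\mathbb E\big|u(t,M_t)-e^{-(1-t)/2}F(W_t)\big|\le2\varepsilon_0.$$
Take $\varepsilon_0$ small, independently of $t$. Then, with probability at least $1/2$, the point $M_t$ lies outside the balls and $u(t,M_t)\ne F(M_t)$. ∎

**Example 6.3 (the exponent $1/2$).** Let $M$ be a real Brownian motion, let $dX=2M\,dM$ with $X_0=0$, and let $F(x,m)=1\wedge|x-m^2+1|^{1/2}$. The process $X_s-M_s^2+s$ is constant for every initial condition, so
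$$u(s,x,m)=1\wedge|x-m^2+s|^{1/2}.$$
Here $Y=Z=0$, whereas $u(s,X_s+2M_sh,M_s+h)=|h|$ for $|h|\le1$. Thus Theorems 5.1 and 5.3 fail for $\alpha=1/2$.

**Example 6.4 (degenerate martingales).** Let $\Lambda\subset\mathbb R$ be compact, nowhere dense and of positive measure. Take a smooth increasing function $\psi$, bounded together with its derivatives, such that $\psi(0)=0$, $|\psi''|\le1$ and $\{\psi'=0\}=\Lambda$. Sets of this kind also obstruct martingale representation for one-dimensional diffusions with drift [6].

For independent real Brownian motions $B$ and $W$, put
$$A_t=1+t+\frac12\int_0^t\psi''(B_s)\,ds,\qquad R_t=\sqrt{A_t}\,\exp\Big(i\int_0^t\sqrt{A_s'/A_s}\,dW_s\Big).$$
Then $dR=iR\sqrt{A'/A}\,dW$. So $M_t=(R_t-1,\ \psi(B_t)-A_t+1+t)$ is a bounded martingale in $\mathbb C\times\mathbb R=\mathbb R^3$, with bounded bracket. We have
$$\psi(B_t)=G(t,M_t),\qquad G(t,m)=m_3+(m_1+1)^2+m_2^2-1-t.$$
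Thus $(t,M_t)$ is a one-to-one image of the diffusion $(t,R_t,B_t)$, and $M$ is strong Markov.

Let $F\in C_c^\infty$ agree with $G(1,\cdot)$ on a large ball. Then $Y_t=v(t,B_t)$, where $v(t,y)=\mathbb E\psi(y+B_{1-t})$ and $\partial_yv>0$ for $t<1$. The value function is $u(t,m)=v(t,\psi^{-1}(G(t,m)))$.

On $\{B_t\in\Lambda\}$, the range of $q_t$ is spanned by $e=(iR_t,0)$, and $G(t,M_t+re)=\psi(B_t)+r^2A_t$. Since $\psi'=\psi''=0$ on $\Lambda$,
$$u(t,M_t+re)-Y_t\ge c|r|^{2/3}\quad\text{for small }r.$$
So Theorem 5.3 does not extend beyond $\mathcal N$, even for directions in the range of $q$. On the same set, $M$ is driven by $W$ and $Y$ by $B$, so $d\langle L\rangle=(\partial_yv)^2dt>0$. The vanishing of $L$ asserted in [20, Theorem 3.1] therefore needs an additional hypothesis.

## Concluding remarks

The delta hedge in [11, Section 6] is obtained by applying (1.3) to the two BSDEs whose difference is the indifference price. When their data satisfy the hypotheses of Theorem 5.1, including (D), this step is valid almost everywhere. It then requires neither (MRP) nor any continuity of the volatility of $M$.

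We have not determined whether (I) can be dropped when $d=1$. On the part of the clock that is singular with respect to Lebesgue measure, Theorem 5.2 identifies the derivative where it exists, but we do not prove that it exists.

## Appendix

### A.1. A priori estimates

The next lemma holds for any $M$ as in Section 2. It uses neither the Markov property nor (MRP). The bracket of $L$ is linearized as in Mania and Schweizer [17].

**Lemma A.1.** *Assume (H0)–(H2). Any two solutions on $[t,T]$, with $\mathcal F_t$-measurable initial values and bounded $Y$-components, satisfy*
$$|Y_t-Y'_t|\le c|X_t-X'_t|^\alpha.$$
*Under (D) we also have*
$$|Y_t^{t,x+h}+Y_t^{t,x-h}-2Y_t^{t,x}|\le c|h|^2.$$
*The constant $c$ is deterministic and does not depend on $t$ or on the initial values.*

*Proof.* Write $\|\xi\|_k=\mathbb E[|\xi|^k|\mathcal F_t]^{1/k}$. Brackets, variations and suprema are taken over $[t,T]$. Let $\Theta$ be $1$ plus the sum of the brackets $\langle Y\rangle_T$ of the solutions involved. By the BMO bounds and the John–Nirenberg inequality [12, Theorem 2.2], $\mathbb E[e^{\varepsilon\Theta}|\mathcal F_t]\le c$ for some $\varepsilon>0$.

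*A linear estimate.* Suppose that $U$ is a bounded continuous semimartingale with martingale part $U^c$, and that
$$dU=dU^c-d\langle U^c,N\rangle-\beta U\,dC-dR,$$
where $\|N\|_{\rm BMO}\le c$ and $\int\beta^2dC\le c\Theta$. Let $\Gamma=\mathcal E(N)\exp\int\beta\,dC$, normalized so that $\Gamma_t=1$. Then $\Gamma U+\int\Gamma\,dR$ is a local martingale.

Since $\int|\beta|\,dC\le c\sqrt\Theta$, the second factor of $\Gamma$ has conditional moments of all orders. The reverse Hölder inequality [12, Theorem 3.1] and Doob's inequality then give $\|\sup\Gamma\|_{k'}\le c$ for some $k'>1$. With $k$ the conjugate exponent,

$$|U_t|\le c\,\big\||U_T|+\operatorname{Var}R\big\|_k.\tag{A.1}$$

*First differences.* Let $U=Y-Y'$ and $S=\sup|X-X'|$. The Burkholder–Davis–Gundy inequality and Gronwall's lemma, applied in the bounded clock $C+\operatorname{tr}\langle M\rangle$, give $\|S\|_k\le c_k|X_t-X'_t|$ for every $k$.

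The difference of the generators can be written as $\beta U+(Z-Z')q\zeta+g$, where
$$|\beta|+|\zeta|\le c(1+|Zq|+|Z'q|),\qquad |g|\le c(1+|Zq|^2)S^\alpha.$$
Also $\langle L\rangle-\langle L'\rangle=\langle U^c,L+L'\rangle$. Let $q^+$ be the pseudoinverse of $q$. Then (A.1) applies with
$$N=(q^+\zeta)^*\cdot M+\tfrac\kappa2(L+L'),\qquad |U_T|+\operatorname{Var}R\le c\Theta S^\alpha.$$
This proves the first assertion.

Now let $\alpha=1$. Applying the first assertion at every time gives $\sup|U|\le cS$. The finite variation part of $U$ has variation at most $c(\Theta S+\Theta^{1/2}\langle U\rangle_T^{1/2})$. Itô's formula for $U^2$ and Young's inequality therefore give
$$\langle U\rangle_T\le c\Theta S^2+c\Big|\int_t^TU\,dU^c\Big|.$$
By the Burkholder–Davis–Gundy and Young inequalities,

$$\|\langle U\rangle_T\|_k\le c_k|X_t-X'_t|^2.\tag{A.2}$$

*Second differences.* Mark the solutions started at $x\pm h$ by the superscript $\pm$. Put
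$$U=Y^++Y^--2Y,\qquad \Xi=X^++X^--2X,\qquad S=\sum_\pm\sup|X^\pm-X|.$$
By (D), the coefficients in the equation for $\Xi$ are bounded by $c(|\Xi|+\sum_\pm|X^\pm-X|^2)$. Hence $\|\sup|\Xi|\|_k\le c_k|h|^2$.

Expand $f$ around $(X,Y,Zq)$, and use the identity
$$\langle L^+\rangle+\langle L^-\rangle-2\langle L\rangle=2\langle U^c,L\rangle+\sum_\pm\langle L^\pm-L\rangle.$$
Then (A.1) applies with $\beta=\partial_yf$ and $N=(q^+\nabla_zf)^*\cdot M+\kappa L$, and
$$|U_T|+\operatorname{Var}R\le c\Theta(\sup|\Xi|+S^2)+c\sum_\pm\langle Y^\pm-Y\rangle_T.$$
Together with (A.2), this gives $|U_t|\le c|h|^2$. ∎

### A.2. Convergence of occupation measures

The following is a parabolic form of the compactness argument in [7].

**Lemma A.2.** *Let $N^k$ be continuous local martingales on $[0,1]$, with values in $\mathbb R^\ell$ and started at $0$. Let $A$ be a positive definite matrix. Suppose that the variation of $\langle N^k\rangle_\theta-\theta A$ on $[0,1]$ tends to $0$ in probability. If $\vartheta$ is independent and uniform on $(0,1)$, then the law of $(\vartheta,N^k_\vartheta)$ converges in total variation to that of $(\vartheta,A^{1/2}W_\vartheta)$, where $W$ is a Brownian motion.*

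*Proof.* We may assume $A=I$. Choose $\delta_k\to0$ such that the variation reaches $\delta_k$ with probability tending to $0$. Stop $N^k$ when this happens, or at time $1$, and continue it by an independent Brownian motion. We may thus assume that the variation on $[0,\infty)$ is at most $\delta_k$.

Let $\lambda_k=d\theta\,\mathbb P(N^k_\theta\in dh)$, and let $\mathsf p$ be the heat kernel. Extend both by $0$ to $\theta\le0$. Define signed measures, of total variation at most $\delta_k$, by
$$e_{ij}(g)=\frac12\,\mathbb E\int_0^\infty g(\theta,N^k_\theta)\,d\big(\langle N^k\rangle_\theta-\theta I\big)_{ij}.$$
For $g\in C_c^\infty(\mathbb R^{1+\ell})$, apply Itô's formula to the bounded solution of $\partial_\theta v+\frac12\Delta v=-g$ that vanishes for large $\theta$. This gives, in the sense of distributions,
$$\lambda_k-\mathsf p=\sum_{i,j}\partial_{ij}\mathsf p*e_{ij}.$$

The operators $g\mapsto\partial_{ij}\mathsf p*g$ are parabolic Calderón–Zygmund operators, and so are of weak type $(1,1)$; see [8]. Mollify the identity and apply this bound. As the mollification is removed, the left side converges almost everywhere to $\varrho_k-\mathsf p$, where $\varrho_k$ is the density of the absolutely continuous part of $\lambda_k$. Fatou's lemma yields
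$$|\{|\varrho_k-\mathsf p|>\varepsilon\}|\le c\delta_k/\varepsilon\qquad\text{for all }\varepsilon>0.$$

On $(0,1)\times\mathbb R^\ell$, both $\lambda_k$ and $\mathsf p$ are probability measures. The total variation norm of their difference there is $2\int(\mathsf p-\varrho_k)^+$. This tends to $0$ by dominated convergence. ∎
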